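\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{question}{Question}[section]
\newtheorem{definition}[question]{Definition}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{example}[question]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}

\title{Large weakly Lindel\"of spaces with a zero-set diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip.525cm

\begin{abstract}
A ccc space has cardinality at most $\cc$ if it has either a regular $G_\delta$-diagonal or a rank 2 diagonal. We prove that neither fact extends to weakly Lindel\"of spaces, by constructing in ZFC a zero-dimensional weakly Lindel\"of space of cardinality $2^\cc$ whose diagonal is a zero-set and has rank 2. No larger cardinality is possible. If only rank 2 is required, then there is no bound at all. We also answer a question of Bella by showing that a zero-set diagonal need not have rank 2, and we find the optimal bound, in terms of the weak Lindel\"of number, for the size of a space with a strong rank 2 diagonal.
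\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper spaces are Hausdorff, and \emph{zero-dimensional} means having a base of clopen sets. Our reference for general topology is \cite{En}. The \emph{weak Lindel\"of number} $wL(X)$ is the least infinite cardinal $\kappa$ such that every open cover of $X$ has a subfamily of size at most $\kappa$ with dense union, and $X$ is \emph{weakly Lindel\"of} if $wL(X)=\omega$. A space $X$ has a \emph{regular $G_\delta$-diagonal} if its diagonal is the intersection of countably many of its closed neighbourhoods in $X^2$. It has a \emph{zero-set diagonal}, which is stronger, if the diagonal is a zero-set of $X^2$. It has a \emph{rank 2 diagonal} if there are countably many open covers of $X$ such that any two distinct points have disjoint stars with respect to one of them.

Ginsburg and Woods \cite{GW} prove that a space with countable extent and a $G_\delta$-diagonal has cardinality at most $\cc$. Shakhmatov \cite{Sh} and Uspenskij \cite{U} show that ccc spaces with a $G_\delta$-diagonal can be arbitrarily large. However, a ccc space does have cardinality at most $\cc$ if it has a rank 2 diagonal (Bella \cite{Be}) or a regular $G_\delta$-diagonal (Buzyakova \cite{Bu}). Since Lindel\"of spaces and ccc spaces are both weakly Lindel\"of, one would like to know whether these two theorems hold in the larger class.

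\begin{question} \label{q1} \cite{BBR}, \cite[Question 3]{BS}
Does every weakly Lindel\"of space with a rank 2 diagonal have cardinality at most $\cc$?
\end{question}

Basile, Bella and Ridderbos \cite{BBR} give a positive answer for Baire spaces, and Bella and Spadaro \cite{BS} for normal spaces. Bella, Carlson and Gotchev \cite[Question 3.8]{BCG} ask whether at least $2^\cc$ is an upper bound. Gotchev \cite{Go} proves that a weakly Lindel\"of space with a regular $G_\delta$-diagonal has cardinality at most $2^\cc$, and at most $\cc$ if it is first-countable. That leaves the following question.

\begin{question} \label{q2}
Does every weakly Lindel\"of space with a regular $G_\delta$-diagonal have cardinality at most $\cc$?
\end{question}

The case of countable $\pi$-character is contained in a question of Gotchev, Tkachenko and Tkachuk \cite[Question 4.10]{GTT}.

We answer all of these questions in the negative, with zero-dimensional spaces and in ZFC. Our main result is Example \ref{main}, a weakly Lindel\"of space of cardinality $2^\cc$ whose diagonal is a zero-set and has rank 2. So Gotchev's bound cannot be improved, even for zero-set diagonals.

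In the last section we show that a zero-set diagonal need not have rank 2, which solves a problem going back to \cite{Be}. We then settle the questions on strong rank 2 diagonals asked in \cite[Question 4.8]{BBR} and \cite[Question 3.6]{BCG}. When a cited paper is on the arXiv, we use the numbering of that version.

\section{Dense subspaces of countable powers}

If $\G$ is a cover of $X$ and $A \subset X$, let $st(A,\G)$ be the union of the members of $\G$ that meet $A$. Write $st(x,\G)=st(\{x\},\G)$ and $st^2(x,\G)=st(st(x,\G),\G)$. Recall that $X$ has a \emph{strong rank 2 diagonal} if there are open covers $\G_n$ such that $\bigcap_{n \in \omega} \overline{st^2(x,\G_n)}=\{x\}$ for every $x \in X$. Such a diagonal has rank 2 and is a regular $G_\delta$ (see \cite{BBR}). The \emph{discrete cellularity} $dc(X)$ is the least infinite cardinal that bounds the size of every discrete family of non-empty open subsets of $X$. As usual $\omega^*=\beta\omega \setminus \omega$, and $|\omega^*|=2^\cc$.

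Most of our examples come from the following construction. Using spare coordinates to tell apart the points of a dense subspace of a product is a familiar device, and Uspenskij's example \cite{U} is in the same spirit.

\begin{definition} \label{def}
Let $Z$ be a zero-dimensional space whose set $I$ of isolated points is dense. Let $C \subset Z$ be infinite, and let $I^{<\omega} \subset Y \subset Z^{<\omega}$ with $|Y| \leq |C|$. Fix $c^* \in C$ and an injection $e: Y \to C \setminus \{c^*\}$. For $y \in Y$ put
$$x_y=y^\frown (e(y), c^*, c^*, \dots).$$
We denote by $X(Z,C,Y)$ the subspace $\{x_y : y \in Y\}$ of $Z^\omega$.
\end{definition}

In the next two lemmas $X=X(Z,C,Y)$. If $y \neq y'$ and $n$ is the larger of their lengths, then
\begin{equation} \label{sep}
x_y(n) \text{ and } x_{y'}(n) \text{ are distinct points of } C.
\end{equation}
In particular $X$ is a zero-dimensional space of cardinality $|Y|$. Set $Y_n=Y \cap Z^n$ and $Z_n=\{x(n): x \in X\}$.

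\begin{lemma} \label{cover}
The space $X$ is dense in $Z^\omega$. Moreover:
\begin{enumerate}
\item Let $\kappa$ be infinite. Suppose that, for every $n$, every family of open subsets of $Z^n$ covering $Y_n$ has a subfamily of size at most $\kappa$ covering $I^n$. Then $wL(X) \leq \kappa$.
\item Suppose that, for every $n$, every uncountable subset of $I^n$ has an accumulation point in $Y_n$. Then $dc(X)=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $[t]=\{z \in Z^\omega: t \subset z\}$, where $t \in I^{<\omega}$, form a $\pi$-base of $Z^\omega$, and $x_t \in [t]$. So $X$ is dense. Let $\pi_n: Z^\omega \to Z^n$ be the projection onto the first $n$ coordinates. It is an open map, and $\pi_n(x_y)=y$ for every $y \in Y_n$.

For item (1), let $\B$ be a family of open subsets of $Z^\omega$ covering $X$. The sets $\pi_n[B]$, for $B \in \B$, cover $Y_n$. So there is $\B_n \subset \B$ of size at most $\kappa$ such that $I^n \subset \bigcup \{\pi_n[B]: B \in \B_n\}$. For every $t \in I^n$ there is then $B \in \B_n$ with $B \cap [t] \neq \emptyset$, and this open set meets $X$. Hence the traces on $X$ of the members of $\bigcup_{n \in \omega} \B_n$ have dense union in $X$.

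For item (2), take an uncountable family of pairwise disjoint non-empty open subsets of $X$. Each member contains a set $X \cap [t]$, and different members give different $t$. Uncountably many of these $t$ have the same length $n$, so they accumulate at some $y \in Y_n$. If $B \subset Z^\omega$ is an open neighbourhood of $x_y$ then $\pi_n[B]$ contains infinitely many of them, and $B \cap [t] \cap X \neq \emptyset$ for each such $t$. So the family is not discrete.
\end{proof}

\begin{lemma} \label{diag}
Let $\G$ be an open cover of $Z$, and for every $n$ let $W_n$ be an open neighbourhood of the diagonal in $Z_n \times Z_n$.
\begin{enumerate}
\item If $st(c,\G) \cap st(c',\G)=\emptyset$ for all distinct $c,c' \in C$, then $X$ has a rank 2 diagonal.
\item If $c' \notin \overline{st^2(c,\G)}$ for all distinct $c,c' \in C$, then $X$ has a strong rank 2 diagonal.
\item If no $\overline{W_n}$ contains a pair of distinct points of $C$, then $X$ has a regular $G_\delta$-diagonal. If in addition every $W_n$ is closed in $Z_n \times Z_n$, then $X$ has a zero-set diagonal.
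\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_n: X \to Z_n$ be the continuous map $x \mapsto x(n)$, and let $\G_n=\{\rho_n^{-1}[G]: G \in \G\}$. Then
$$st(x,\G_n) \subset \rho_n^{-1}[st(x(n),\G)] \quad \text{and} \quad \overline{st^2(x,\G_n)} \subset \rho_n^{-1}\big[\, \overline{st^2(x(n),\G)} \,\big],$$
so the first two items follow from formula (\ref{sep}).

The set $V_n=(\rho_n \times \rho_n)^{-1}[W_n]$ is an open neighbourhood of the diagonal of $X$, and its closure lies in the preimage of $\overline{W_n}$. By formula (\ref{sep}), $\bigcap_{n \in \omega} \overline{V_n}$ is the diagonal. If $W_n$ is closed, then the characteristic function $\chi_n$ of $X^2 \setminus V_n$ is continuous. When this holds for every $n$, the function $\sum_{n \in \omega} 2^{-n-1} \chi_n$ is continuous and vanishes exactly on the diagonal.
\end{proof}

Here is the space $Z$ that we will use in this section and the next. Let $K$ be a zero-dimensional compactification of an infinite discrete space $D$, and let $p: D \to \omega^*$ be any map. Put
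$$C=\{(p(d),d): d \in D\} \quad \text{and} \quad Z(K,p)=(\omega \times K) \cup C \subset \beta\omega \times K.$$
The isolated points of $Z=Z(K,p)$ form the dense set $I=\omega \times D$. Consider the open cover
$$\G=\{\{k\} \times K: k \in \omega\} \cup \{Z \cap (\beta\omega \times \{d\}): d \in D\}.$$
The star of $(p(d),d)$ is $Z \cap (\beta\omega \times \{d\})$, and these sets are pairwise disjoint. So, by Lemma \ref{diag}, \emph{every space of the form $X(Z(K,p),C,Y)$ has a rank 2 diagonal}. We will also need two subsets of $Z^2$:
\begin{align*}
W&=\{((a,b),(a',b')) \in Z^2: a=a' \in \omega \text{ or } b=b' \in D\},\\
E&=\{((a,b),(a',b')) \in Z^2: a=a' \text{ or } b=b'\}.
\end{align*}
The set $W=\bigcup_{G \in \G} G \times G$ is an open neighbourhood of the diagonal, $E$ is closed, and $W \subset E$. If $p$ is one-to-one then $E$ contains no pair of distinct points of $C$.

\begin{example} \label{ex1}
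For every infinite cardinal $\kappa$, a zero-dimensional weakly Lindel\"of space of cardinality $\kappa$ and countable $\pi$-character with a rank 2 diagonal. If $\kappa \leq 2^\cc$, the space also has a regular $G_\delta$-diagonal.
\end{example}

\begin{proof}
Let $K=D \cup \{\infty\}$ be the one-point compactification of a discrete space of size $\kappa$. Choose $p: D \to \omega^*$, taking it one-to-one if $\kappa \leq 2^\cc$. Let $Z=Z(K,p)$, $Y=(\omega \times K)^{<\omega}$ and $X=X(Z,C,Y)$. Then $|X|=\kappa$ and $X$ has a rank 2 diagonal. Every $Y_n$ is $\sigma$-compact, so $X$ is weakly Lindel\"of by Lemma \ref{cover}.

Every point of $Z$ is in the closure of a countable subset of $I$, so $Z$ has countable $\pi$-character. This property passes to $Z^\omega$ and to its dense subspace $X$. Finally, if $p$ is one-to-one, apply item (3) of Lemma \ref{diag} to the sets $W_n=W \cap (Z_n \times Z_n)$, whose closures lie in $E$.
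\end{proof}

This answers Questions \ref{q1} and \ref{q2}, along with \cite[Question 3.8]{BCG} and \cite[Question 4.10]{GTT}. Getting a zero-set diagonal takes more work.

\section{A large space with a good diagonal}

In Example \ref{ex1} the set $W$ is not closed, since its closure contains the pairs $((k,\infty),(l,\infty))$ with $k \neq l$. We are going to use a larger compactification $K$, and to arrange that no point of its remainder occurs in $Z_n$ with two different integers. The points of $Y$ must still be coded by distinct ultrafilters on $\omega$, so we need $|K| \leq 2^\cc$, which rules out $\beta D$.

The first lemma provides $K$. It is a quantitative form of Ulam's theorem that $2^\cc$ is not measurable. Strengthenings of non-measurability of this kind are studied by Mr\'owka \cite{Mr}, with the weight of the compactification in place of its cardinality.

\begin{lemma} \label{comp}
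There is a zero-dimensional compactification $K$ of a discrete space $D$ such that $|D|=|K|=2^\cc$, and for every $q \in K \setminus D$ there is a continuous $f: K \to \beta\omega$ with $f[D] \subset \omega$ and $f(q) \in \omega^*$.
\end{lemma}

\begin{proof}
We write $g(U)$ for the image of an ultrafilter $U$ under a function $g$. Let $\lambda$ be an infinite cardinal. For $x \in {}^\lambda 2$ define $\delta_x: {}^\lambda 2 \to \lambda+1$ by letting $\delta_x(y)$ be the least $\alpha$ such that $x(\alpha) \neq y(\alpha)$ if $y \neq x$, and $\delta_x(x)=\lambda$.

\vspace{.1in}

\noindent \textbf{Claim 1:} Let $U$ be an ultrafilter on ${}^\lambda 2$ and let $x$ be its limit in the product topology.
\begin{itemize}
\item[(a)] For every $x' \in {}^\lambda 2$, the set of all $y$ such that $\delta_{x'}(y)=\min\{\delta_x(y), \delta_x(x')\}$ belongs to $U$.
\item[(b)] If $U$ is free then so is $\delta_x(U)$.
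\end{itemize}

\begin{proof}[Proof of Claim 1]
For every $\alpha<\lambda$ the set $P_\alpha=\{y: y(\alpha)=x(\alpha)\}$ belongs to $U$, and $\delta_x$ omits the value $\alpha$ on $P_\alpha$. Since $\delta_x$ takes the value $\lambda$ only at $x$, item (b) follows.

Item (a) is trivial if $x'=x$. Otherwise let $\alpha=\delta_x(x')$ and $y \in P_\alpha$. If $\delta_x(y)<\alpha$ then $\delta_{x'}(y)=\delta_x(y)$, because $x$ and $x'$ agree below $\alpha$. If $\delta_x(y)>\alpha$ then $y$ agrees with $x$ up to and including $\alpha$, so $\delta_{x'}(y)=\alpha$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Give $D={}^\cc 2$ and $N=\omega+1$ the discrete topology, and fix an injection $r$ of the ordinal $\cc+1$ into ${}^\omega 2$. Consider the following family of functions from $D$ to $N$:
$$\F=\{\delta_s \circ r \circ \delta_x: x \in {}^\cc 2, \ s \in {}^\omega 2\}.$$
Let $\varphi: \beta D \to (\beta N)^\F$ be the continuous map $\varphi(U)=(f(U))_{f \in \F}$, and let $K$ be its range. Then $K$ is compact and zero-dimensional, and $\varphi[D]$ is dense in it. For $d \in D$, the function $\delta_{r(\cc)} \circ r \circ \delta_d$ takes the value $\omega \in N$ at $d$ and nowhere else. Therefore $\varphi$ is one-to-one on $D$ and every $\varphi(d)$ is isolated in $K$. We identify $D$ with $\varphi[D]$.

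To each $U \in \beta D$ we associate the following objects. Let $x$ be the limit of $U$ in the product topology of ${}^\cc 2$, and let $V=\delta_x(U)$, an ultrafilter on $\cc+1$. Let $A=\{\alpha \leq \cc: [0,\alpha) \in V\}$. Let $s$ be the limit of $r(V)$ in ${}^\omega 2$, and let $w=\delta_s(r(V)) \in \beta N$.

\vspace{.1in}

\noindent \textbf{Claim 2:} The quadruple $(x,A,s,w)$ determines $\varphi(U)$.

\begin{proof}[Proof of Claim 2]
Let $f=\delta_{s'} \circ r \circ \delta_{x'} \in \F$ and $\alpha=\delta_x(x')$. By Claim 1(a), $\delta_{x'}(U)$ is the image of $V$ under $\xi \mapsto \min\{\xi,\alpha\}$. If $\alpha \notin A$, this image is the principal ultrafilter at $\alpha$, so $f(U)$ is the principal ultrafilter at $\delta_{s'}(r(\alpha))$. If $\alpha \in A$, this image is $V$, so $f(U)=\delta_{s'}(r(V))$. By Claim 1(a), now with $\lambda=\omega$, the latter is the image of $w$ under $m \mapsto \min\{m,\delta_s(s')\}$.
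\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Since $A$ is a final segment of $\cc+1$, possibly empty, there are at most $2^\cc \cdot \cc \cdot \cc \cdot 2^\cc$ quadruples. So $|K|=2^\cc$.

Finally, let $q=\varphi(U) \in K \setminus D$. Then $U$ is free. By Claim 1(b) and the injectivity of $r$, so are $V$, $r(V)$ and $w$. But $w$ is the coordinate of $q$ indexed by $\delta_s \circ r \circ \delta_x$. The projection of $K$ onto that coordinate is the required map, once $N$ is identified with $\omega$.
\end{proof}

Next we split the remainder of $K$ into Bernstein-like sets. Handling all finite powers at once follows Przymusi\'nski \cite{Pr}, and using copies of $\beta\omega$ to make room for an induction of length $2^\cc$ goes back to Nov\'ak \cite{No}.

\begin{lemma} \label{bern}
Let $K$ and $D$ be as in Lemma \ref{comp}. There are pairwise disjoint sets $Q_j \subset K \setminus D$, for $j \in \omega$, with the following property: for all $j,n \in \omega$, every family of open subsets of $K^n$ covering $(D \cup Q_j)^n$ has a countable subfamily covering $D^n$.
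\end{lemma}

\begin{proof}
Only $n \geq 1$ matters. Call a set $T \subset K^n$ \emph{large} if, for every $S \subset K \setminus D$ with $|S|<2^\cc$, some point of $T$ has no coordinate in $S$. The finite powers of $K$ have only $(2^\cc)^\omega=2^\cc$ closed separable subsets. So we can list as $\{(T_\xi,j_\xi): \xi<2^\cc\}$ all pairs consisting of a large closed separable subset of a finite power of $K$ and a natural number.

By recursion pick $t_\xi \in T_\xi$ with no coordinate in $\bigcup_{\eta<\xi} S_\eta$, where $S_\eta$ is the finite set of those coordinates of $t_\eta$ that lie outside $D$. Put $Q_j=\bigcup \{S_\xi: j_\xi=j\}$. These sets are pairwise disjoint, and $(D \cup Q_j)^n$ meets every large closed separable subset of $K^n$.

Now let $\OO$ be a family of open subsets of $K^n$ covering $(D \cup Q_j)^n$, and let $H=K^n \setminus \bigcup \OO$. Call a subset of $D^n$ \emph{small} if countably many members of $\OO$ cover it. Suppose that $D^n$ is not small. We will reach a contradiction by finding a large closed separable subset of $H$.

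The small sets form a proper $\sigma$-ideal, so there is an ultrafilter $U$ on $D^n$ with no small member. Let $q=(q_i)_{i<n}$ be its limit in $K^n$. Then $q \in H$, since $q \in O \in \OO$ would put the small set $O \cap D^n$ in $U$. In particular $J=\{i<n: q_i \notin D\}$ is not empty. For $i \in J$ let $f_i: K \to \beta\omega$ be given by Lemma \ref{comp} for the point $q_i$. As the points of $D$ are isolated, the set
$$P=\{d \in D^n: d_i=q_i \text{ for every } i \notin J\}$$
belongs to $U$. Define $g: P \to \omega^J$ by $g(d)=(f_i(d_i))_{i \in J}$, and let $R$ be the set of all $s \in \omega^J$ such that $g^{-1}(s)$ is not small.

Since $\omega^J$ is countable, $P \setminus g^{-1}[R]$ is small, and so $g^{-1}[R] \in U$. Since $f_i(q_i) \in \omega^*$, for every $k \in \omega$ the set $\{d \in D^n: f_i(d_i)>k \text{ for every } i \in J\}$ belongs to $U$ as well. Hence $R$ has a member all of whose coordinates exceed $k$. We can therefore choose $s_m \in R$, for $m \in \omega$, so that $m \mapsto s_m(i)$ is strictly increasing for every $i \in J$.

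The closure of $g^{-1}(s_m)$ in $K^n$ meets $H$, for otherwise finitely many members of $\OO$ would cover it. Pick a point $q^m$ in the intersection. By continuity $f_i(q^m_i)=s_m(i)$ for $i \in J$, and $q^m_i=q_i$ for $i \notin J$. Let $T$ be the closure of $\{q^m: m \in \omega\}$. This is a closed separable subset of $H$.

To see that $T$ is large, extend $m \mapsto q^m$ to a continuous map $h=(h_i)_{i<n}: \beta\omega \to T$. If $i \notin J$ then $h_i$ is constant, with value in $D$. If $i \in J$ then $f_i \circ h_i: \beta\omega \to \beta\omega$ extends an injection of $\omega$ into $\omega$, so it is one-to-one, and hence so is $h_i$. Given $S \subset K \setminus D$ with $|S|<2^\cc$, there are thus at most $n \cdot |S|<|\beta\omega|$ points $u \in \beta\omega$ such that $h(u)$ has a coordinate in $S$. So $T$ is large.
\end{proof}

\begin{example} \label{main}
(ZFC) A zero-dimensional weakly Lindel\"of space of cardinality $2^\cc$ which has both a zero-set diagonal and a rank 2 diagonal.
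\end{example}

\begin{proof}
Take $K$ and $D$ from Lemma \ref{comp}, and reindex the sets of Lemma \ref{bern} as $\{Q_\sigma: \sigma \in \omega^{<\omega}\}$. Let $p: D \to \omega^*$ be one-to-one and let $Z=Z(K,p)$. For $\sigma \in \omega^n$ put
$$Y_\sigma=\prod_{i<n} \big( \{\sigma(i)\} \times (D \cup Q_\sigma) \big) \subset Z^n,$$
and let $Y=\bigcup \{Y_\sigma: \sigma \in \omega^{<\omega}\}$. We have $I^{<\omega} \subset Y$ and $|Y|=2^\cc=|C|$. So $X=X(Z,C,Y)$ is defined, and it is a zero-dimensional space of cardinality $2^\cc$ with a rank 2 diagonal.

\vspace{.1in}

\noindent \textbf{Claim 1:} $X$ is weakly Lindel\"of.

\begin{proof}[Proof of Claim 1]
Let $\OO$ be a family of open subsets of $Z^n$ covering $Y_n$, and let $\sigma \in \omega^n$. The natural homeomorphism of $\prod_{i<n} (\{\sigma(i)\} \times K)$ onto $K^n$ takes $Y_\sigma$ onto $(D \cup Q_\sigma)^n$. By Lemma \ref{bern}, countably many members of $\OO$ cover $\prod_{i<n} (\{\sigma(i)\} \times D)$. Since $I^n$ is the union of these countably many sets, Lemma \ref{cover} applies.
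\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\vspace{.1in}

\noindent \textbf{Claim 2:} For every $n$, the sets $W$ and $E$ have the same trace on $Z_n \times Z_n$.

\begin{proof}[Proof of Claim 2]
By the definition of $X$,
$$Z_n \subset C \cup (\omega \times D) \cup \bigcup \{ \{\sigma(n)\} \times Q_\sigma: \sigma \in \omega^{<\omega}, \ n \in dom(\sigma)\}.$$
Let $(a,b),(a',b') \in Z_n$ be such that $a=a'$ or $b=b'$. If $a=a' \in \omega$ or $b=b' \in D$, the pair is in $W$ by definition. If $a=a' \in \omega^*$, then both points are in $C$ and $p(b)=p(b')$, so $b=b' \in D$. If $b=b' \notin D$, then $b \in Q_\sigma$ for exactly one $\sigma$, so $a=\sigma(n)=a' \in \omega$. In every case the pair is in $W$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Since $W$ is open and $E$ is closed, their common trace $W_n$ is a clopen neighbourhood of the diagonal in $Z_n \times Z_n$. It contains no pair of distinct points of $C$, because $p$ is one-to-one. By Lemma \ref{diag}, $X$ has a zero-set diagonal.
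\end{proof}

Together with Gotchev's theorem quoted in the introduction, this gives the following.

\begin{corollary}
The largest cardinality of a weakly Lindel\"of space with a zero-set diagonal is exactly $2^\cc$.
\end{corollary}

Xuan \cite{Xu} proves that a first-countable space $X$ with a zero-set diagonal and $dc(X)=\omega$ has cardinality at most $\cc$. As $dc(X) \leq wL(X)$ (see \cite{BCG}), Example \ref{main} shows that first-countability cannot be dropped there.

Because of their rank 2 diagonals, our weakly Lindel\"of examples of cardinality greater than $\cc$ are neither Baire \cite{BBR} nor normal \cite{BS}. We do not know the answer to the following question.

\begin{question}
Let $X$ be a Tychonoff weakly Lindel\"of space with a regular $G_\delta$-diagonal. Is $|X| \leq \cc$ if $X$ is Baire? What if $X$ is normal?
\end{question}

\section{The rank of a regular diagonal}

Bella \cite{Be} asks whether every regular $G_\delta$-diagonal has rank 2. A positive answer would make Buzyakova's theorem a consequence of his, and the question is repeated in \cite{ABu}, \cite{BBR}, \cite{Go}, \cite{BS} and \cite{BCG}. The answer is negative even for zero-set diagonals.

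For an infinite cardinal $\kappa$, let $S_\kappa$ be the set of finite partial functions from $\kappa$ to $2$, and let $B_\kappa=S_\kappa \cup {}^\kappa 2$. The points of $S_\kappa$ are isolated, and the basic neighbourhoods of $x \in {}^\kappa 2$ are the sets
$$N(x,F)=\{x\} \cup \{s \in S_\kappa: x \upharpoonright F \subset s \subset x\},$$
where $F \subset \kappa$ is finite. If $x(\alpha) \neq x'(\alpha)$ then $N(x,\emptyset) \cap N(x',\{\alpha\})=\emptyset$, and $s \notin N(x,F)$ whenever $|F|>|s|$. So $B_\kappa$ is a zero-dimensional Hausdorff space, in which $S_\kappa$ is dense.

\begin{example} \label{bella}
A zero-dimensional space with a zero-set diagonal and without a rank 2 diagonal.
\end{example}

\begin{proof}
The space is $B=B_\cc$. Let $M=\{(u,v) \in B^2: u \cup v \text{ is a function}\}$. Every point in a basic neighbourhood of $u$ is a restriction of $u$, so $M$ is open. If $u$ and $v$ disagree at $\alpha$, then they have neighbourhoods whose points take at $\alpha$ the values $u(\alpha)$ and $v(\alpha)$ respectively, so $M$ is closed.

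The set $L_n=\{s \in S_\cc: |s| \leq n\}$ is clopen and discrete. Hence
$$M_n=\{(s,s): s \in L_n\} \cup \big( M \cap (B \setminus L_n)^2 \big)$$
is a clopen set containing the diagonal. Let $u \neq v$. If both are total functions then $(u,v) \notin M_0$, and if one of them is in $L_n$ then $(u,v) \notin M_n$. So the diagonal is a countable intersection of clopen sets, and therefore a zero-set.

Suppose that open covers $\G_n$ witnessed a rank 2 diagonal. For $u \in B$ and $n \in \omega$ pick $s_n(u) \in S_\cc \cap st(u,\G_n)$. Distinct points have disjoint stars for some $n$, so $u \mapsto (s_n(u))_{n \in \omega}$ is one-to-one. This gives $2^\cc=|B| \leq \cc^\omega=\cc$, a contradiction.
\end{proof}

Basile, Bella and Ridderbos \cite[Question 4.8]{BBR} ask whether a space with a strong rank 2 diagonal satisfies $|X| \leq wL(X)^\omega$, and whether it satisfies $|X| \leq 2^{dc(X)}$. They prove that $|X| \leq wL(X)^{\pi\chi(X)}$ for such spaces, and this is improved in \cite{GTT}. The weakly Lindel\"of case is asked again in \cite[Question 3.6]{BCG}. A short variation on the proof of \cite[Proposition 4.9]{BBR} shows that this case has a positive answer.

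\begin{theorem} \label{strong}
If $X$ has a strong rank 2 diagonal then $|X| \leq 2^{wL(X)}$.
\end{theorem}

\begin{proof}
Let $\kappa=wL(X)$ and let the covers $\G_n$ witness the hypothesis. Choose $\HH_n \subset \G_n$ of size at most $\kappa$ with dense union, and for $x \in X$ put
$$\HH_n(x)=\{H \in \HH_n: H \cap st(x,\G_n) \neq \emptyset\}.$$
Every neighbourhood of $x$ contained in $st(x,\G_n)$ meets a member of $\HH_n$, and that member belongs to $\HH_n(x)$. Hence
$$x \in \overline{\bigcup \HH_n(x)} \subset \overline{st^2(x,\G_n)}.$$
So $\{x\}=\bigcap_{n \in \omega} \overline{\bigcup \HH_n(x)}$, and $x$ is determined by the sequence $(\HH_n(x))_{n \in \omega}$. There are at most $2^\kappa$ such sequences.
\end{proof}

In particular the diagonal of Example \ref{main}, which is a zero-set and has rank 2, does not have strong rank 2.

The next example shows that Theorem \ref{strong} is sharp at every cardinal. For $\kappa=\cc$ it refutes the inequality $|X| \leq wL(X)^\omega$. For the weaker hypothesis of a rank 2 diagonal, Bella and Spadaro \cite{BS} refute that inequality under $V=L$.

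\begin{example}
For every infinite cardinal $\kappa$, a zero-dimensional space $X$ with a strong rank 2 diagonal such that $wL(X) \leq \kappa$ and $|X|=2^\kappa$.
\end{example}

\begin{proof}
Let $K$ be the one-point compactification of the discrete space $D={}^\kappa 2$. Put $C=\{(x,x): x \in D\}$ and $Z=(S_\kappa \times K) \cup C$, as a subspace of $B_\kappa \times K$. Its isolated points form the dense set $S_\kappa \times D$. Let $Y=(S_\kappa \times K)^{<\omega}$ and $X=X(Z,C,Y)$, so that $|X|=2^\kappa$. Every $Y_n$ is a union of at most $\kappa$ compact sets, so $wL(X) \leq \kappa$ by Lemma \ref{cover}.

Consider the following open cover of $Z$:
$$\G=\{\{s\} \times K: s \in S_\kappa\} \cup \{N(x,\emptyset) \times \{x\}: x \in D\}.$$
The star of $(x,x)$ is $N(x,\emptyset) \times \{x\}$. Hence $st^2((x,x),\G)$ lies in the closed set $Z \cap (N(x,\emptyset) \times K)$, which contains no other point of $C$. Now apply item (2) of Lemma \ref{diag}.
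\end{proof}

The second inequality fails too, and in fact $dc(X)$ gives no bound at all.

\begin{example} \label{dccc}
For every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$, a zero-dimensional space $X$ with a strong rank 2 diagonal such that $dc(X)=\omega$ and $|X|=\kappa$.
\end{example}

\begin{proof}
Let $I=[\kappa]^{<\omega} \times \kappa$. Call an infinite set $A \subset I$ \emph{thin} if the following two conditions hold.
\begin{itemize}
\item[(i)] There is a finite set $R$ such that $F \cap F'=R$ for all distinct $(F,\alpha),(F',\alpha') \in A$.
\item[(ii)] Either all members of $A$ have the same second coordinate, or $\alpha \notin F' \cup \{\alpha'\}$ for all distinct $(F,\alpha),(F',\alpha') \in A$.
\end{itemize}
Infinite subsets of thin sets are thin. Moreover, every uncountable subset of $I$ has an uncountable thin subset. Indeed, first make the second coordinates all equal or all distinct, and get (i) from the $\Delta$-system lemma. If they are all distinct, apply that lemma again to the sets $F \cup \{\alpha\}$, and discard the finitely many pairs whose second coordinate is in the root.

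Let $\A$ be maximal among the almost disjoint families of countable thin sets. Then $|\A| \leq \kappa$. For $\alpha<\kappa$ and finite $L \subset \kappa$ let $I(\alpha,L)=\{(F,\alpha) \in I: L \subset F\}$. By (i) and (ii), each $A \in \A$ either is contained in $I(\alpha,L)$ or meets it in at most one point.

Let $C=\{c_\alpha: \alpha<\kappa\}$ be a set of new points and let $Z=I \cup \A \cup C$. The points of $I$ are isolated. A basic neighbourhood of $A \in \A$ consists of the point $A$ and a cofinite subset of $A$. The basic neighbourhoods of $c_\alpha$ are the sets
$$O(\alpha,L)=\{c_\alpha\} \cup I(\alpha,L) \cup \{A \in \A: A \subset I(\alpha,L)\}.$$
The sets $O(\alpha,\emptyset)$ are pairwise disjoint, so by the previous paragraph every $O(\alpha,L)$ is clopen. Given a countable $A \subset I$, pick $\gamma<\kappa$ outside all first coordinates of members of $A$. Then $A$ misses $O(\alpha,\{\gamma\})$ for every $\alpha$. With almost disjointness, this shows that the remaining basic sets are clopen too. They separate points, so $Z$ is zero-dimensional and Hausdorff, and $I$ is dense in it. Let $Y=(I \cup \A)^{<\omega}$ and $X=X(Z,C,Y)$, so that $|X|=\kappa$.

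\vspace{.1in}

\noindent \textbf{Claim 1:} $dc(X)=\omega$.

\begin{proof}[Proof of Claim 1]
An uncountable subset of $I^n$ has an uncountable subset on which each of the $n$ projections is either constant or one-to-one with thin range. Take a one-to-one sequence in it. By the maximality of $\A$, after passing to a subsequence at most $n$ times we may assume that the range of each non-constant projection lies in a member of $\A$. The sequence then converges to a point of $(I \cup \A)^n=Y_n$, and Lemma \ref{cover} applies.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\vspace{.1in}

\noindent \textbf{Claim 2:} $X$ has a strong rank 2 diagonal.

\begin{proof}[Proof of Claim 2]
Let $\G$ consist of the singletons of $I$, the sets $\{A\} \cup A$ for $A \in \A$, and the sets $O(\alpha,\emptyset)$ for $\alpha<\kappa$. Then $st(c_\alpha,\G)=O(\alpha,\emptyset)$. Let $\beta \neq \alpha$. If $(F,\beta) \in st^2(c_\alpha,\G)$, then some $A \in \A$ contains both $(F,\beta)$ and a pair with second coordinate $\alpha$, so $\alpha \notin F$ by (ii). Thus the open set $st^2(c_\alpha,\G) \cap O(\beta,\{\alpha\})$ misses the dense set $I$, and so it is empty. Now apply item (2) of Lemma \ref{diag}.
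\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

The two claims complete the proof.
\end{proof}

The spaces of Example \ref{dccc} have regular $G_\delta$-diagonals, so Gotchev's bound does not extend to spaces of countable discrete cellularity. For zero-set diagonals we only know that $2^\cc$ can be reached.

\begin{question}
Is there a bound on the cardinality of Tychonoff spaces $X$ with a zero-set diagonal and $dc(X)=\omega$?
\end{question}

\end{document}
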